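# A short proof that a group of fixity $f$ acts freely on a product of $f+1$ spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ünlü and Yalçın proved that a finite group with a faithful complex representation of fixity $f$ acts freely and homologically trivially on a finite complex homotopy equivalent to a product of $f+1$ spheres. We give a short elementary proof. It yields more: a smooth free action on an actual product of $f+1$ spheres, in which every group element is isotopic to the identity.

## 1. Introduction

Let $G$ be a nontrivial finite group and $W$ a faithful complex representation of $G$ of dimension $n$. We give $W$ an invariant Hermitian inner product. The *fixity* of $W$ is
$$f=\max_{g\neq 1}\dim W^g .$$
Since $W$ is faithful, $f<n$.

### Previous results

The following is the main theorem of [UY3].

**Theorem A (Ünlü–Yalçın).** *$G$ acts freely, and trivially on homology, on a finite CW-complex homotopy equivalent to a product of $f+1$ spheres.*

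Free actions on an actual product of $f+1$ spheres were known in special cases. For $f=0$ one takes the unit sphere of $W$. Adem, Davis and Ünlü [ADU] treated $f=1$. Using surgery, they also treated the case where $f<n-1$ and $|G|$ is prime to $(n-1)!$. Ünlü and Yalçın [UY1] treated $f=2$. For general $f$, Davis [D] combined Theorem A with the h-cobordism theorem to obtain a smooth, free, homologically trivial action on a product of $f+2$ spheres.

To my knowledge, the only previous proof of Theorem A is the original one. It builds equivariant spherical fibrations cell by cell, and it uses:

- the classification of equivariant fibrations;
- Klaus's finiteness theorem [K] for homotopy groups of spaces of equivariant self-equivalences of spheres, reproved in [UY3] with the equivariant Federer spectral sequence and homological algebra over the orbit category;
- the conversion of equivariant quasifibrations to fibrations, and a finiteness theorem for the total spaces;
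- Serre's finiteness theorem for homotopy groups of spheres, and the Serre spectral sequence.

### What is new

We prove the following stronger statement with none of these tools.

**Theorem B.** *$G$ acts smoothly and freely on a product of $f+1$ odd-dimensional spheres, in such a way that every element of $G$ is isotopic to the identity.*

Beyond basic homotopy theory and character theory, the proof needs only the connectivity of Stiefel manifolds and the existence of equivariant triangulations. It also removes the extra sphere from Davis's consequence of Theorem A.

The idea is as follows. Write $kW=W^{\oplus k}$. Suppose that $G$ acts on $M$ and that every stabiliser fixes at least $i$ independent vectors of $W$. We show that, for a suitable $k$, one can choose $ki$ orthonormal vectors in $kW$ depending equivariantly on $x\in M$. We then replace $M$ by the sphere bundle of their orthogonal complement, which is a product of $M$ with a sphere. Each new stabiliser fixes at least $ki+1$ independent vectors of $kW$, and therefore at least $i+1$ independent vectors of $W$.

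The general strategy of adding one sphere at a time, and passing to multiples to remove obstructions, comes from [CP, AS, UY3]. Its vector bundle form appears in [UY2], building on [LO]. The link between fixity and Stiefel manifolds is from [ADU]. The new step is Lemma 2, which replaces the construction of a fibration by the construction of a map to a Stiefel manifold.

## 2. Standard facts

For a Hermitian space $E$, let $V_m(E)$ be the Stiefel manifold of orthonormal $m$-tuples in $E$. For $m=0$ it is a point. If a group $H$ acts unitarily on $E$, then $V_m(E)^H=V_m(E^H)$. All maps are continuous, and homotopies are not required to be equivariant.

**(S) Stiefel manifolds** [H, §4.2]. The space $V_m(\mathbb C^{m+r})$ is $2r$-connected. Taking the first $m$ columns of a matrix gives a fibre bundle $U(m+r)\to V_m(\mathbb C^{m+r})$ with fibre $I_m\oplus U(r)$. Hence the pair $(U(m+r),\,I_m\oplus U(r))$ is also $2r$-connected.

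**(T) Triangulation** [I]. A closed smooth manifold with a smooth action of a finite group $G$ is equivariantly homeomorphic to a finite simplicial complex with a simplicial action.

After barycentric subdivision, an element that preserves a simplex fixes it pointwise. We call a finite simplicial complex with such an action a *$G$-complex*. It is in particular a finite $G$-CW-complex. All interior points of a simplex $\sigma$ have the same stabiliser $G_\sigma$.

**(E) Extension over an orbit of simplices.** Let $\phi$ be a $G$-map to a $G$-space $B$, defined on an invariant subcomplex that contains $\partial\sigma$ but not $\sigma$. Then $\phi(\partial\sigma)\subset B^{G_\sigma}$. If $\phi|_{\partial\sigma}$ extends to a map $\sigma\to B^{G_\sigma}$, then the formula $\phi(gx)=g\phi(x)$ extends $\phi$ equivariantly over all translates of $\sigma$.

## 3. The proof

The first lemma is a form of the well-known fact that a flat vector bundle with finite holonomy over a finite complex has a trivial multiple. This is usually deduced from the Chern character. We prove it directly.

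**Lemma 1.** *Let $N$ be a finite group, $Y$ an $N$-complex, and $\rho\colon N\to U(a)$ a representation whose kernel contains every stabiliser $N_y$. Then for some $k\ge1$ there is a map $\phi\colon Y\to U(ak)$ with*
$$\phi(gy)=(\rho(g)\otimes I_k)\,\phi(y)\qquad(g\in N,\ y\in Y).$$
*Equivalently, there is an $N$-map $Y\to V_{ka}(k\mathbb C^a)$.*

*Proof.* We use induction on $d=\dim Y$, for all $\rho$ at once, starting from the empty complex.

Let $Y'$ be the $(d-1)$-skeleton. Regard the regular representation of the finite group $\rho(N)$ as a representation of $N$. It has the same kernel as $\rho$. By induction there are a positive multiple $\mu\colon N\to U(k)$ of it and a map $\psi\colon Y'\to U(k)$ with $\psi(gy)=\mu(g)\psi(y)$.

The character of $\mu$ vanishes outside $\ker\rho$, so $I_a\otimes\mu$ and $\rho\otimes\mu$ have the same character. Hence there is $T\in U(ak)$ with $T\,(I_a\otimes\mu(g))=(\rho(g)\otimes\mu(g))\,T$ for all $g$. That is,
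$$(I_a\otimes\mu(g))^{-1}\,T\,(I_a\otimes\mu(g))=(\rho(g)\otimes I_k)\,T. \tag{1}$$
For $y\in Y'$ define
$$\phi(y)=(I_a\otimes\psi(y))^{-1}\;T\;(I_a\otimes\psi(y)).$$
Since $\rho(g)\otimes I_k$ commutes with $I_a\otimes\psi(y)$, equation (1) gives $\phi(gy)=(\rho(g)\otimes I_k)\phi(y)$.

Moving $T$ to the identity along a path in $U(ak)$ gives a null-homotopy of $\phi$. So $\phi$ extends over each $d$-simplex $\sigma$. The stabiliser $N_\sigma$ acts trivially on the target, so (E) gives an equivariant extension to $Y$. ∎

**Lemma 2.** *Let $i\ge 0$, and let $X$ be a $G$-complex with $\dim W^{G_x}\ge i$ for all $x\in X$. Then for some $k>\dim X$ there is a $G$-map $\phi\colon X\to V_{ki}(kW)$.*

*Proof.* We may assume $i\geq 1$. We first define $\phi$ on
$$Z=\{x\in X:\dim W^{G_x}=i\}.$$
For each $i$-dimensional subspace $E\subset W$, put $X_E=\{x\in X: W^{G_x}=E\}$. On passing from a simplex to a face, the stabiliser can only grow, so its fixed subspace can only shrink. By hypothesis, the dimension of that subspace cannot drop below $i$. Hence $X_E$ is a subcomplex. The set $Z$ is the disjoint union of the finitely many nonempty $X_E$, and $gX_E=X_{gE}$.

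Among the subspaces $E$ with $X_E\ne\emptyset$, choose one from each $G$-orbit, and let $N_E=\{g\in G:gE=E\}$. This group acts on $X_E$ and on $E$, and the stabilisers of points of $X_E$ act trivially on $E$. Lemma 1 gives, for some $k$, an $N_E$-map
$$\phi\colon X_E\to V_{ki}(kE)\subset V_{ki}(kW).$$
By taking direct sums of frames, we may replace $k$ by any positive multiple. So a single $k>\dim X$ serves for all the chosen $E$. The formula $\phi(gx)=g\phi(x)$ now defines a $G$-map on $Z$. It is well defined because $gX_E$ meets $X_E$ only when $g\in N_E$.

If a simplex $\sigma$ is not in $Z$, then $\dim W^{G_\sigma}\ge i+1$, so $kW^{G_\sigma}$ has dimension at least $ki+k$. By (S), the space
$$V_{ki}(kW)^{G_\sigma}=V_{ki}(kW^{G_\sigma})$$
is nonempty and $2k$-connected. Since $\dim\sigma<k$, we can use (E) to extend $\phi$ over the remaining simplices in order of increasing dimension. ∎

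**Proposition 3.** *Let $0\le i<n$. Let $M$ be a closed smooth $G$-manifold with $\dim W^{G_x}\ge i$ for all $x\in M$. Then for some $r\ge1$ there is a smooth $G$-action on $M\times S^{2r-1}$ such that:*

*(a) every stabiliser $H$ satisfies $\dim W^H\ge i+1$;*

*(b) each $g\in G$ acts by a diffeomorphism isotopic to $(x,v)\mapsto(gx,v)$.*

*Proof.* Triangulate $M$ by (T), and take $k$ and $\phi$ from Lemma 2. Put $m=ki$ and $r=k(n-i)$, so that $r\ge k>\dim M$. Identify $kW$ isometrically with $\mathbb C^m\oplus\mathbb C^r$, and write $\tau\colon G\to U(m+r)$ for the action on it.

By (S), the map $\phi\colon M\to V_m(\mathbb C^{m+r})$ is null-homotopic. Lift a null-homotopy, starting from a constant map. This gives a null-homotopic map
$$\Phi\colon M\to U(m+r)$$
whose first $m$ columns are $G$-maps $M\to kW$.

We may assume that $\Phi$ is smooth. Indeed, approximate it uniformly by a smooth matrix-valued function, replace each of the first $m$ columns $u$ by its average $x\mapsto |G|^{-1}\sum_g\tau(g)^{-1}u(gx)$, and apply Gram–Schmidt. The first $m$ columns of the result are equivariant. The result is as close to $\Phi$ as we wish, so it is still null-homotopic.

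The unitary matrices $\tau(g)\Phi(x)$ and $\Phi(gx)$ have the same first $m$ columns. Therefore
$$\Phi(gx)^{-1}\,\tau(g)\,\Phi(x)=I_m\oplus c_g(x) \tag{2}$$
for a smooth map $c_g\colon M\to U(r)$. From (2) we get $c_1(x)=I_r$ and $c_{gh}(x)=c_g(hx)\,c_h(x)$. So
$$g\cdot(x,v)=(gx,\;c_g(x)v)$$
is a smooth action on $M\times S^{2r-1}$, where $S^{2r-1}$ is the unit sphere of $\mathbb C^r$.

(a) Suppose that $H$ fixes $(x,v)$. By (2), $\tau(H)$ fixes pointwise the subspace $\Phi(x)(\mathbb C^m\oplus\mathbb Cv)$ of $kW$. Thus $k\dim W^H\ge ki+1$. Since $\dim W^H$ is an integer, $\dim W^H\ge i+1$.

(b) By (2), $I_m\oplus c_g$ is a pointwise product of three null-homotopic maps into the connected group $U(m+r)$. So there is a homotopy $M\times[0,1]\to U(m+r)$ from it to the constant map $I_{m+r}$. Since $\dim M+1\le 2r$, by (S) this homotopy can be deformed into $I_m\oplus U(r)$ with its ends fixed.

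Hence there is a homotopy $c_{g,t}\colon M\to U(r)$ from $c_g$ to the constant map $I_r$. Its ends are smooth, so we may take it to be smooth. Then $(x,v)\mapsto(gx,c_{g,t}(x)v)$ is the required isotopy. ∎

**Proof of Theorems A and B.** Start with a point and apply Proposition 3 for $i=0,1,\dots,f$ in turn. This is allowed because $f<n$ and because (a) supplies the hypothesis for the next step. We obtain a smooth action on a product of $f+1$ odd-dimensional spheres.

Every stabiliser $H$ has $\dim W^H\ge f+1$, so $H=1$ by the definition of fixity. By (b) and induction, every element of $G$ is isotopic to the identity. This proves Theorem B.

In particular, $G$ acts trivially on homology. By (T), the product of spheres is a finite free $G$-CW-complex. This proves Theorem A. ∎

Taking $W=\mathbb C[G]$ shows that every finite group acts smoothly, freely and homologically trivially on a product of spheres. This recovers [UY3, Corollary 1.3] and [D, Corollary 3].

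## 4. Two complements

**Fewer spheres.** Let $s$ be the number of distinct values of $\dim W^H$ as $H$ ranges over the nontrivial subgroups of $G$. Then $s\le f+1$, and *Theorem B holds with $s$ spheres*.

To see this, let $d_1<\dots<d_s$ be these values and put $d_{s+1}=n$. Start with a point and apply Proposition 3 only for $i=d_1,\dots,d_s$. After the step $i=d_j$, every stabiliser $H$ has $\dim W^H>d_j$, and hence $\dim W^H\ge d_{j+1}$. After the last step, every stabiliser is trivial.

For example, the regular representation has $\dim W^H=[G:H]$. So one sphere for each order of a nontrivial subgroup of $G$ always suffices.

**Quaternionic representations.** Ünlü and Yalçın deduce Theorem A from a version for faithful representations $G\to Sp(n)$, with fixity measured over $\mathbb H$ [UY3, Theorem 5.1]. Theorem B holds in that setting too.

In Lemma 2 and Proposition 3, replace $\mathbb C$, $U(r)$ and $S^{2r-1}$ by $\mathbb H$, $Sp(r)$ and $S^{4r-1}$. The groups $Sp(r)$ are connected, and $V_m(\mathbb H^{m+r})$ is $(4r+2)$-connected [H, §4.2]. So only the appeal to Lemma 1 needs comment.

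Let $E$ be the quaternionic representation of $N_E$, of dimension $i$, that occurs there. Let $E'$ be the underlying complex representation, of dimension $2i$. Lemma 1 gives an orthonormal $\mathbb C$-basis of $kE'$ depending equivariantly on $x\in X_E$. This is also an orthonormal $\mathbb H$-basis of $k(E'\otimes_{\mathbb C}\mathbb H)$. There is an isomorphism of representations $E'\otimes_{\mathbb C}\mathbb H\cong E\oplus E$ [BtD, §II.6], which polar decomposition makes isometric. We obtain an $N_E$-map $X_E\to V_{2ki}(2kE)$, as required, with $2k$ in place of $k$.

## References

[ADU] A. Adem, J. F. Davis and Ö. Ünlü, *Fixity and free group actions on products of spheres*, Comment. Math. Helv. 79 (2004), 758–778.

[AS] A. Adem and J. H. Smith, *Periodic complexes and group actions*, Ann. of Math. (2) 154 (2001), 407–435.

[BtD] T. Bröcker and T. tom Dieck, *Representations of Compact Lie Groups*, Graduate Texts in Mathematics 98, Springer, 1985.

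[CP] F. Connolly and S. Prassidis, *Groups which act freely on $\mathbb R^m\times S^{n-1}$*, Topology 28 (1989), 133–148.

[D] J. F. Davis, *Any finite group acts freely and homologically trivially on a product of spheres*, Proc. Amer. Math. Soc. 144 (2016), 379–386; arXiv:1209.0370.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[I] S. Illman, *Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group*, Math. Ann. 233 (1978), 199–220.

[K] M. Klaus, *Constructing free actions of $p$-groups on products of spheres*, Algebr. Geom. Topol. 11 (2011), 3065–3084; arXiv:1011.1274.

[LO] W. Lück and B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001), 585–616.

[UY1] Ö. Ünlü and E. Yalçın, *Quasilinear actions on products of spheres*, Bull. London Math. Soc. 42 (2010), 981–990.

[UY2] Ö. Ünlü and E. Yalçın, *Fusion systems and constructing free actions on products of spheres*, Math. Z. 270 (2012), 939–959; arXiv:1006.5797.

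[UY3] Ö. Ünlü and E. Yalçın, *Constructing homologically trivial actions on products of spheres*, Indiana Univ. Math. J. 62 (2013), 927–945; arXiv:1203.5882.
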